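\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Def}{Definition}
\newenvironment{proof}{\noindent {\textbf{Proof }}}{\hfill$\Box$ \medskip}

\newcommand\B{\{0,1\}}
\newcommand\Bn{\{0,1\}^n}
\newcommand\BntB{\{0,1\}^n\rightarrow \{0,1\}}
\newcommand\sen{\mathsf{s}}
\newcommand\bs{\mathsf{bs}}
\newcommand\fbs{\mathsf{fbs}}
\newcommand\C{\mathsf{C}}
\newcommand\dt{\mathsf{DT}}
\newcommand\alt{\mathsf{alt}}
\newcommand\wid{\mathsf{w}}
\newcommand\M{\mathsf{M}}
\newcommand\fand{\mathsf{AND}}
\newcommand\for{\mathsf{OR}}
\newcommand\fxor{\mathsf{XOR}}

\begin{document}
\title{\bf Optimal bounds in terms of sensitivity for functions with small alternating numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
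For monotone Boolean functions, sensitivity, block sensitivity and certificate complexity coincide, and decision tree complexity is at most their square. We determine how much of this survives for a function $f$ that changes value at most $\alt(f)$ times along any monotone path. For non-constant $f$ we prove that $\bs(f)\le(2\alt(f)-1)\sen(f)$, improving the bound $O(\alt(f)^2\sen(f))$ of Lin and Zhang, and that $\dt(f)\le\alt(f)\sen(f)^2$. Certificate complexity, in contrast, can be quadratic in sensitivity already when $\alt(f)=2$. We give matching examples for all $2\le a\le s$: among functions of alternating number at most $a$ and sensitivity at most $s$, the largest block sensitivity is $\Theta(as)$, and the largest certificate complexity and decision tree complexity are both $\Theta(as^2)$.
\end{abstract}

\section{Introduction}

Sensitivity $\sen(f)$, block sensitivity $\bs(f)$, certificate complexity $\C(f)$ and decision tree complexity $\dt(f)$ form an increasing sequence of complexity measures of a Boolean function \cite{BdW02}. The Sensitivity Conjecture of Nisan and Szegedy \cite{NS94}, that all four are polynomially related, was proved by Huang \cite{Hua19}. The exact relations are still unknown. Huang's theorem gives $\bs(f)=O(\sen(f)^4)$, while the quadratic separation of Rubinstein \cite{Rub95} has only recently been raised to $\bs(f)\ge\sen(f)^\alpha$ for some $\alpha>2$ \cite{Ope26}.

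For monotone functions the answer is classical \cite{Nis91}:
\begin{equation}\label{eq:monotone}
\sen(f)=\bs(f)=\C(f)\qquad\text{and}\qquad \dt(f)\le\sen(f)^2 .
\end{equation}
A natural way to move from monotone functions to general ones is through the \emph{alternating number} $\alt(f)$, which goes back to Markov \cite{Mar58}. It is the largest number of times that $f$ changes value along a monotone path from $0^n$ to $1^n$. Lin and Zhang \cite{LZ17} proved that
\[
\bs(f)=O(\alt(f)^2\cdot\sen(f)).
\]
Dinesh and Sarma \cite{DS18} observed that Rubinstein's function has $\bs(f)\ge\alt(f)\sen(f)/4$. This left a gap of a factor $\alt(f)$.

\medskip In this paper we close the gap, and we find the right extension of each part of Eq.\eqref{eq:monotone}. The first theorem shows that the dependence on $\alt(f)$ is linear. It applies also to the fractional block sensitivity $\fbs(f)$. Below, $\sen_b(f)$ is the largest sensitivity of an input with value $b$.

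\begin{Thm}\label{thm:bs}
For any non-constant $f:\BntB$, it holds that
\[
\bs(f)\le\fbs(f)\le(\alt(f)-1)\big(\sen_0(f)+\sen_1(f)\big)+\sen(f)\le(2\alt(f)-1)\cdot\sen(f).
\]
\end{Thm}

In particular, $\bs(f)=O(\sen(f)^2)$ whenever $\alt(f)=O(\sen(f))$, and a family with $\bs(f)\ge\sen(f)^\alpha$ must have $\alt(f)=\Omega(\sen(f)^{\alpha-1})$.

Combining Theorem \ref{thm:bs} with the general inequality $\C(f)\le\sen(f)\bs(f)$ \cite{Nis91} gives $\C(f)=O(\alt(f)\sen(f)^2)$. The next theorem obtains this bound for decision trees, with constant $1$.

\begin{Thm}\label{thm:dt}
For any $f:\BntB$, it holds that
\[
\dt(f)\le\alt(f)\cdot\sen(f)^2 .
\]
\end{Thm}

In view of Eq.\eqref{eq:monotone}, one would hope to strengthen Theorem \ref{thm:bs} to $\C(f)=O(\alt(f)\sen(f))$. This is false already for $\alt(f)=2$. In fact, none of the three upper bounds above can be improved by more than a constant factor.

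\begin{Thm}\label{thm:tight}
Let $2\le a\le s$ be integers. Over all Boolean functions $f$ with $\alt(f)\le a$ and $\sen(f)\le s$,
\[
\max\bs(f)=\Theta(as),\qquad \max\C(f)=\Theta(as^2),\qquad \max\dt(f)=\Theta(as^2).
\]
If the condition $\sen(f)\le s$ is replaced by $\deg_2(f)\le s$, where $\deg_2$ is the $\mathbb F_2$-degree, then the same holds for all $a\ge2$ and $s\ge1$.
\end{Thm}

For block sensitivity we can also say something about the constants. Theorem \ref{thm:bs} implies that $\bs(f)\le\alt(f)(\sen_0(f)+\sen_1(f))$, and that $\bs(f)\le3\sen(f)$ when $\alt(f)=2$. Both constants are best possible.

\begin{Thm}\label{thm:const}
\begin{enumerate}
\item For every even $a\ge2$ and every $\epsilon>0$, there is a function $f$ with $\alt(f)=a$ and $\bs(f)\ge(1-\epsilon)\cdot a\cdot(\sen_0(f)+\sen_1(f))$.
\item For every $s\ge9$, there is a function $f$ with $\alt(f)=2$, $\sen(f)\le s$ and $\bs(f)\ge3s-18$.
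\end{enumerate}
\end{Thm}

Two things are not settled here. When the bound is written as $c\cdot\alt(f)\sen(f)$ and $\alt(f)$ is large, we only place the best constant $c$ between $1$ and $2$. We also do not determine the maxima in the first part of Theorem \ref{thm:tight} when $a$ is much larger than $s$. As $a$ grows, that question turns into the open problem of the best exponents in the Sensitivity Conjecture.

\paragraph{Related work}
The proof of Theorem \ref{thm:bs} builds on that of Lin and Zhang \cite{LZ17}. We take from it the restriction to max terms and min terms, the division into two cases, and the idea of moving to an input where half of a block has been flipped, chosen by double counting. In their argument such a move may lose about $\alt(f)\sen(f)$ blocks, and it lowers the alternating number by one. The new point is that a large loss comes from long alternating paths, and the whole of such a path can be removed in the same move. We average the loss and the gain together. A related count of conflicts is used by Ben-David, Hatami and Tal \cite{BHT17} to bound $\fbs$ by unambiguous certificate complexity.

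For decision trees, Lin and Zhang proved $\dt(f)\le\alt(f)\deg_2(f)^2$, from which they derived their log-rank bound for XOR functions, and $\dt(f)\le\alt(f)\sen(f)\deg_2(f)$. With Huang's bound $\deg(f)\le\sen(f)^2$, the latter gives $\dt(f)\le\alt(f)\sen(f)^3$. Chugh, Podder and Sanyal \cite{CPS22} proved $\dt(f)=O(\alt(f)\bs(f)^2)$ and $\dt(f)=O(\alt(f)\deg(f)^2)$. Pednekar and Podder \cite{PP26} adapted the argument of \cite{LZ17} to a two-sided approximate nondeterministic degree $\M(f)$, and obtained $\dt(f)=O(\alt(f)^3\M(f)^6)$. As in \cite{LZ17,PP26}, our upper bounds use only the sizes of AND and OR subfunctions. In that form, Theorem \ref{thm:dt} implies all the bounds in this paragraph and improves the last to $O(\alt(f)\M(f)^4)$.

Dinesh and Sarma showed that $\alt(f)$ can be exponential in $\sen(f)$ \cite{DS17}, and that this remains so for the least alternating number among the shifts $f(x\oplus b)$ \cite{DS18}. Theorems \ref{thm:bs} and \ref{thm:dt} hold with this shift-invariant quantity too, since the other measures in them are unchanged by shifts.

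The examples for Theorem \ref{thm:const} use the cyclic tournament pattern of Ambainis and Sun \cite{AS11} inside Rubinstein's OR construction. The lower bound on certificate complexity in Theorem \ref{thm:tight} rests on the unambiguous DNFs of Pabbaraju \cite{Pab26}, which sharpen those of Balodis et al.\ \cite{BBGJK21}, and on the desensitization of \cite{BHT17}. These already give $\C(f)=\Omega(\sen(f)^3)$ \cite{Pab26}. What we add is a variant of desensitization that brings the alternating number down to $2$.

\section{Preliminaries}

\paragraph{Boolean functions}
We identify an input $x\in\Bn$ with the set $\{i\in[n]:x_i=1\}$, so that the order on the hypercube is inclusion. For $p\subseteq q$, the subcube $[p,q]=\{y:p\subseteq y\subseteq q\}$ has dimension $|q\setminus p|$. A \emph{subfunction} of $f$ is its restriction to a subcube, viewed as a function of the free variables.

We write $x^B$ for $x$ with the coordinates in $B$ flipped, and $x^i$ for $x^{\{i\}}$. The set $B$ is a \emph{sensitive block} of $x$ if $f(x^B)\ne f(x)$. The number of sensitive blocks of size one is $\sen(f,x)$, and the largest number of disjoint sensitive blocks is $\bs(f,x)$. A \emph{packing} at $x$ assigns weights $\mu(B)\ge0$ to the sensitive blocks of $x$ so that $\sum_{B\ni i}\mu(B)\le1$ for every $i$. The largest total weight of a packing is $\fbs(f,x)\ge\bs(f,x)$. We will often use that the blocks meeting a set $S$ have total weight at most $|S|$.

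The least number of coordinates of $x$ whose values force the value of $f$ is $\C(f,x)$. Maximizing over $x$ defines $\sen(f)$, $\bs(f)$, $\fbs(f)$ and $\C(f)$. A subscript $b$ restricts the maximum to $f^{-1}(b)$. The least depth of a decision tree for $f$ is $\dt(f)$.

\begin{Def}
For $p\subseteq q$, let $\alt(p,q)$ be the largest number of changes in the value of $f$ along an increasing sequence of inputs from $p$ to $q$. The \emph{alternating number} of $f$ is $\alt(f)=\alt(\emptyset,[n])$.
\end{Def}
Thus $\alt(p,q)$ is the alternating number of the subfunction on $[p,q]$. Concatenating sequences shows that
\begin{equation}\label{eq:super}
\alt(p,q)+\alt(q,r)\le\alt(p,r)\qquad\text{for } p\subseteq q\subseteq r .
\end{equation}

\paragraph{AND and OR subfunctions}
Our upper bounds are proved for the following measure, which can be much smaller than sensitivity.

\begin{Def}
For $b\in\B$, let $\wid_b(f)$ be the largest dimension of a subcube $[p,q]$ on which $f$ takes the value $b$ at exactly one point, this point being $p$ or $q$. (It is $0$ if there is no such subcube.) The \emph{width} of $f$ is $\wid(f)=\max\{\wid_0(f),\wid_1(f)\}$.
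\end{Def}
In other words, $\wid(f)$ is the largest number of variables of a subfunction equal to $\fand$, $\for$ or the negation of one of them. Passing to a subfunction does not increase $\wid_b$. The \emph{reflection} $f^*(y)=f([n]\setminus y)$ has the same $\wid_0$, $\wid_1$ and alternating number as $f$.

\begin{Fact}\label{fact:width}
For any $f$, we have $\wid_b(f)\le\sen_b(f)$ and $\wid(f)\le\deg_2(f)$.
\end{Fact}
Indeed, the exceptional point is sensitive to every free variable of the subcube, and $\fand$ and $\for$ have full $\mathbb F_2$-degree. The next fact is immediate from the definition.

\begin{Fact}\label{fact:term}
Suppose that $f$ is not constant on $[p,q]$. If $u$ is maximal in $[p,q]$ subject to $f(u)\ne f(q)$, then $|q\setminus u|\le\wid_{f(u)}(f)$. If $d$ is minimal in $[p,q]$ subject to $f(d)\ne f(p)$, then $|d\setminus p|\le\wid_{f(d)}(f)$.
\end{Fact}
Such $u$ and $d$ are called a \emph{max term} and a \emph{min term} of the subfunction on $[p,q]$.

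\paragraph{Convexity and composition}
A function $g$ is \emph{convex} if $g(p)=g(q)=1$ and $p\subseteq q$ imply that $g=1$ on all of $[p,q]$. On a monotone path the 1-inputs of a convex function are consecutive, so $\alt(g)\le2$. We write $\for_k\circ g$ and $\fxor_k\circ g$ for the OR and the XOR of $k$ copies of $g$ on disjoint variables. The following properties are standard.

\begin{Fact}\label{fact:comp}
If $f$ is $\for_k\circ g$ or $\fxor_k\circ g$, then $\alt(f)\le k\cdot\alt(g)$, $\bs(f)\ge k\cdot\bs_0(g)$ and $\C(f)\ge k\cdot\C_0(g)$. For $\fxor_k\circ g$ we have $\deg_2(f)\le\deg_2(g)$. For $\for_k\circ g$ we have $\sen_0(f)\le k\cdot\sen_0(g)$ and $\sen_1(f)\le\sen_1(g)$, and also $\alt(f)=k\cdot\alt(g)$ if $g$ vanishes on the all-0 and all-1 inputs \cite{DS18}.
\end{Fact}

\section{Block sensitivity}\label{sec:bs}

We prove Theorem \ref{thm:bs} in this section. The first step is a version of the lemma of Lin and Zhang on certificates at $0^n$ and $1^n$. It records the length of the alternating path that produces the certificate.

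\begin{Lem}\label{lem:peel}
Suppose that $f(y)=1$ and $f([n])=0$. Then there are an input $u\supseteq y$ and an integer $k\ge1$ such that $f=1$ on $[y,u]$, $\alt(u,[n])\ge k$, and
\[
2\,\big|[n]\setminus u\big|\le(k+1)\wid_1(f)+(k-1)\wid_0(f).
\]
\end{Lem}
\begin{proof}
Put $u_0=[n]$. As long as $f$ is not constant on $[y,u_i]$, let $u_{i+1}$ be a max term of the subfunction on $[y,u_i]$. The sets strictly decrease, so the process stops at some $u=u_k$, and $f=f(y)=1$ on $[y,u]$. The values $f(u_0),f(u_1),\ldots,f(u_k)$ are $0,1,0,\ldots,1$. Hence $k$ is odd and $\alt(u,[n])\ge k$. Among $u_1,\ldots,u_k$ there are $(k+1)/2$ inputs of value $1$ and $(k-1)/2$ of value $0$. Summing the bounds $|u_{i-1}\setminus u_i|\le\wid_{f(u_i)}(f)$ from Fact \ref{fact:term} finishes the proof.
\end{proof}

By Fact \ref{fact:width}, the next theorem implies Theorem \ref{thm:bs}.

\begin{Thm}\label{thm:bs-width}
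For any non-constant $f:\BntB$, it holds that
\[
\fbs(f)\le(\alt(f)-1)\big(\wid_0(f)+\wid_1(f)\big)+\wid(f).
\]
\end{Thm}
\begin{proof}
We use induction on $a=\alt(f)$. Write $w_b=\wid_b(f)$, $w=\wid(f)$ and $\sigma=w_0+w_1$. Every subfunction $f'$ of $f$ or $f^*$ with $\alt(f')<a$ satisfies
\begin{equation}\label{eq:ih}
\fbs(f')\le\alt(f')\cdot\sigma .
\end{equation}
This is trivial if $f'$ is constant, and otherwise it follows from the induction hypothesis. Fix an input $x$ and a packing $\mu$ at $x$ of total weight $W>0$. We must show that $W\le(a-1)\sigma+w$.

\medskip
{\bf Case 1:} $f$ is not constant on $[x,[n]]$, or not constant on $[\emptyset,x]$. By reflection we may assume the former. Let $u$ be a max term of the subfunction on $[x,[n]]$. Then $|[n]\setminus u|\le w$ by Fact \ref{fact:term}, and $\alt(\emptyset,u)\le a-1$ by Eq.\eqref{eq:super}. The blocks contained in $u$ have weight at least $W-w$, and they form a packing at $x$ for the subfunction on $[\emptyset,u]$. So $W\le w+(a-1)\sigma$ by Eq.\eqref{eq:ih}.

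\medskip
{\bf Case 2:} $f$ is constant on both $[x,[n]]$ and $[\emptyset,x]$. Negating $f$ only exchanges $w_0$ and $w_1$, so we may assume that $f(x)=0$. Then $f(\emptyset)=f([n])=0$.

Split each sensitive block $A$ of $x$ into $U_A=A\cap x$ and $D_A=A\setminus x$. As $f(x^A)=1$, we can apply Lemma \ref{lem:peel} to $f$ at $x^A$, and to $f^*$ at the complement of $x^A$. We obtain inputs $d_A\subseteq x^A\subseteq u_A$ and integers $k_A,\ell_A\ge1$ such that
\[
f=1\text{ on }[d_A,x^A]\text{ and on }[x^A,u_A],\qquad \alt(u_A,[n])\ge k_A,\qquad \alt(\emptyset,d_A)\ge\ell_A .
\]
With $Z_A=[n]\setminus u_A$, the size bounds of the lemma read
\begin{equation}\label{eq:sizes}
2|Z_A|\le(k_A+1)\sigma-2w_0,\qquad 2|d_A|\le(\ell_A+1)\sigma-2w_0 .
\end{equation}

Call an ordered pair $(A,B)$ of sensitive blocks a \emph{conflict} if
\[
Z_A\cap D_B\ne\emptyset\qquad\text{or}\qquad U_A\cap d_B\ne\emptyset .
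\]
Let $\mathrm{out}(A)$ be the total weight of the blocks $B$ for which $(A,B)$ is a conflict, and $\mathrm{in}(A)$ the total weight of those for which $(B,A)$ is a conflict. For fixed $A$, the blocks $B$ that meet $Z_A$ have weight at most $|Z_A|$. For fixed $B$, the blocks $A$ that meet $d_B$ have weight at most $|d_B|$. Therefore
\begin{equation}\label{eq:count}
\sum_A\mu(A)\,\mathrm{out}(A)=\sum_A\mu(A)\,\mathrm{in}(A)\le\sum_A\mu(A)\big(|Z_A|+|d_A|\big).
\end{equation}

We claim that every sensitive block $A$ satisfies
\begin{align}
W&\le\mathrm{out}(A)+w_0+(a-k_A-1)\sigma,\label{eq:down}\\
W&\le\mathrm{in}(A)+w_0+(a-\ell_A-1)\sigma.\label{eq:up}
\end{align}
To prove Eq.\eqref{eq:down}, we move from $x$ down to $x'=x\setminus U_A$. We have $f(x')=0$ because $x'\subseteq x$. Also $x'\subseteq x^A\subseteq u_A$ and $f(u_A)=1$. Let $v$ be a max term of the subfunction on $[x',u_A]$, so that $f(v)=0$. By Fact \ref{fact:term} and Eq.\eqref{eq:super},
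\[
|u_A\setminus v|\le w_0\qquad\text{and}\qquad\alt(\emptyset,v)\le a-k_A-1 .
\]
Discard the blocks $B$ for which $(A,B)$ is a conflict, and the blocks that meet $u_A\setminus v$. The remaining weight is at least $W-\mathrm{out}(A)-w_0$. For a remaining block $B$, put $B'=B\setminus U_A$. It has two properties.
\begin{itemize}
\item $B'\subseteq v$. Indeed, $U_B\setminus U_A\subseteq x'\subseteq v$, and $D_B$ avoids both $Z_A$ and $u_A\setminus v$.
\item $B'$ is a sensitive block of $x'$. Indeed, $(x')^{B'}=x^B\setminus U_A$. This input lies in $[d_B,x^B]$ since $U_A\cap d_B=\emptyset$, so its value is $1$.
\end{itemize}
Transfer the weight of each remaining $B$ to $B'\subseteq B$. The result is a packing at $x'$ for the subfunction on $[\emptyset,v]$, and Eq.\eqref{eq:ih} gives Eq.\eqref{eq:down}.

Eq.\eqref{eq:up} is the same statement for $f^*$ at the complement of $x$. The reflection exchanges $U_A$ with $D_A$, $Z_A$ with $d_A$, and $k_A$ with $\ell_A$. It therefore reverses every conflict, which exchanges $\mathrm{out}$ and $\mathrm{in}$.

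Finally, add Eq.\eqref{eq:down} and Eq.\eqref{eq:up}, and average over $A$ with probabilities $\mu(A)/W$. Using Eq.\eqref{eq:count} and then Eq.\eqref{eq:sizes}, we get
\[
2W\le\mathbb E_A\Big[\,2|Z_A|+2|d_A|+2w_0+(2a-k_A-\ell_A-2)\sigma\Big]\le2a\sigma-2w_0 ,
\]
because the terms in $k_A$ and $\ell_A$ cancel. Thus $W\le(a-1)\sigma+w_1\le(a-1)\sigma+w$, which completes the induction.
\end{proof}

When $a$ is odd, $f(\emptyset)\ne f([n])$ and only Case 1 can occur. For odd $a\ge3$, applying the theorem to the subfunction in that case gives the slightly better bound $\fbs(f)\le(2a-2)\wid(f)$. With this remark, our coefficient of $\sen(f)$ agrees with the explicit one in \cite{LZ17} for $a\le5$ and is smaller for all $a\ge6$.

\section{Decision tree complexity}\label{sec:dt}

We now prove Theorem \ref{thm:dt}. The algorithm repeatedly queries a min term of the current subfunction. Each round exhibits a sensitive block, but these blocks belong to different inputs, so block sensitivity does not directly bound their number. The following lemma uses instead that the inputs form a chain.

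\begin{Lem}\label{lem:ladder}
Let $p_1\subseteq\cdots\subseteq p_T$ be inputs, and let $P_1,\ldots,P_T$ be pairwise disjoint sets with $f(p_t\cup P_t)\ne f(p_t)$ for all $t$. If an input $q$ contains every $p_t\cup P_t$, then $T\le\alt(\emptyset,q)\cdot\wid(f)$.
\end{Lem}
\begin{proof}
We use induction on $\alt(\emptyset,q)$. There is nothing to prove if $T=0$. Otherwise $f$ is not constant on $[p_T,q]$, and in particular $\alt(\emptyset,q)\ge1$. Let $u$ be a max term of the subfunction on $[p_T,q]$. Then $|q\setminus u|\le\wid(f)$ and $\alt(\emptyset,u)\le\alt(\emptyset,q)-1$.

As the sets $P_t$ are disjoint, at most $\wid(f)$ of them meet $q\setminus u$. For every other index $t$ we have $P_t\subseteq u$ and $p_t\subseteq p_T\subseteq u$. The subsequence of these indices therefore satisfies the hypothesis of the lemma with $u$ in place of $q$. By induction, $T-\wid(f)\le(\alt(\emptyset,q)-1)\cdot\wid(f)$.
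\end{proof}

Theorem \ref{thm:dt} follows from the next theorem and Fact \ref{fact:width}.

\begin{Thm}\label{thm:dt-width}
For any $f:\BntB$, it holds that $\dt(f)\le\alt(f)\cdot\wid(f)^2$.
\end{Thm}
\begin{proof}
At the start of round $t$, the inputs consistent with the answers so far form a subcube $[p_t,q_t]$. If $f$ is constant on it, output that constant. Otherwise take a min term $d_t$ of the subfunction on $[p_t,q_t]$, and query all variables in $P_t=d_t\setminus p_t$. By Fact \ref{fact:term}, $1\le|P_t|\le\wid(f)$.

The set $p_t$ consists of the variables known to be $1$, so it can only grow. The sets $P_t$ are disjoint, because each consists of variables not queried before. Moreover $f(p_t\cup P_t)=f(d_t)\ne f(p_t)$. By Lemma \ref{lem:ladder} with $q=[n]$, queries are made in at most $\alt(f)\cdot\wid(f)$ rounds.
\end{proof}

Theorem \ref{thm:dt-width} can hold with equality for any positive values $a$ and $m$ of the alternating number and the width. Take $f=\fxor_a\circ\fand_m\circ\for_m$. Each of the $a$ copies is monotone with sensitivity $m$. A subcube with free variables in two different copies contains an even number of 1-inputs, so it carries no AND or OR subfunction. Hence $\alt(f)\le a$ and $\wid(f)\le m$. On the other hand, $f$ has real degree $am^2$, so $\dt(f)=am^2$.

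We can also replace the width by any measure that bounds it. Let $\mathsf N(f)$ be the least degree of a real polynomial whose absolute value is at most $1/3$ on $f^{-1}(0)$ and at least $1$ on $f^{-1}(1)$, and let $\M(f)=\max\{\mathsf N(f),\mathsf N(\neg f)\}$. It is shown in \cite{PP26} that $\mathsf N(\neg\for_m)\ge\sqrt{m/8}$. Restricting or negating variables does not increase $\mathsf N$, so $\wid(f)\le8\M(f)^2$. Together with Fact \ref{fact:width}, this gives the following.

\begin{Cor}\label{cor:other}
For any non-constant $f:\BntB$, it holds that
\[
\fbs(f)\le(2\alt(f)-1)\deg_2(f),\qquad \dt(f)\le\alt(f)\deg_2(f)^2,\qquad \dt(f)\le64\,\alt(f)\M(f)^4 .
\]
\end{Cor}
The middle inequality is the one proved in \cite{LZ17}. Theorem \ref{thm:tight} shows that it is optimal up to a constant factor.

\section{Optimality}\label{sec:tight}

We prove Theorems \ref{thm:tight} and \ref{thm:const} in this section. Both come from convex functions with small 0-sensitivity, which we then compose with $\for$ or $\fxor$. We start with block sensitivity.

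\begin{Lem}\label{lem:tournament}
For all integers $t\ge1$ and $h\ge3$, there is a convex function $g_{t,h}$ that vanishes on the all-0 and all-1 inputs and satisfies
\[
\sen_0(g_{t,h})\le h+3,\qquad \sen_1(g_{t,h})\le th+6,\qquad \bs_0(g_{t,h})\ge(2t+1)h .
\]
\end{Lem}
\begin{proof}
The input consists of $2t+1$ \emph{groups}, indexed by $c\in\mathbb Z_{2t+1}$. Each group consists of $h$ \emph{words} of three bits, indexed by $\mathbb Z_h$. A word is \emph{mixed} if it is neither $000$ nor $111$. Write $c\to c'$ if $c'-c\in\{1,\ldots,t\}$; this is a tournament on the groups. Let $T_c$ be the set of inputs in which
\begin{enumerate}
\item[(a)] some word of group $c$ is $000$,
\item[(b)] some word of group $c$ is $111$, and
\item[(c)] every word of every group $c'$ with $c\to c'$ is mixed.
\end{enumerate}
Let $g=g_{t,h}$ be the indicator of $\bigcup_cT_c$. It vanishes on the all-0 and all-1 inputs.

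\medskip
{\bf Convexity.} Let $p\subseteq q$ with $p\in T_c$ and $q\in T_{c'}$. If $c\to c'$, then a word $000$ of $q$ in group $c'$ is also $000$ in $p$, contradicting (c) for $p$. If $c'\to c$, then a word $111$ of $p$ in group $c$ is also $111$ in $q$, contradicting (c) for $q$. So $c=c'$. Any input between $p$ and $q$ inherits (a) from $q$ and (b) from $p$. It satisfies (c) because a word between two mixed words is mixed.

\medskip
{\bf 1-sensitivity.} Let $y\in T_c$, and fix two words of $y$ that witness (a) and (b). A flip that leaves $T_c$ either changes one of these six bits, or makes one of the $th$ words in (c) non-mixed. For each mixed word exactly one flip does the latter. So $\sen(g,y)\le th+6$.

\medskip
{\bf 0-sensitivity.} Let $g(y)=0$, and let $S_c=\{i:y^i\in T_c\}$. If $y$ violates (a) or (b) for $T_c$, then $|S_c|\le h$, since each word of group $c$ has at most one bit whose flip repairs that condition. If $y$ violates (c), then $S_c$ lies inside one offending word, so $|S_c|\le3$. In all cases $|S_c|\le h$.

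Suppose now that $c\to c'$, $i\in S_c$ and $j\in S_{c'}$. In group $c'$, all words of $y^i$ are mixed, while two words of $y^j$ are not. So $y^i$ and $y^j$ differ in two words of group $c'$, and hence both $i$ and $j$ belong to that group. Moreover, $y$ has a non-mixed word in group $c'$, so $|S_c|\le3$.

Any three vertices of a tournament can be ordered as $c\to c'\to c''$. If $S_c$, $S_{c'}$ and $S_{c''}$ were all nonempty, then an element of $S_{c'}$ would belong to both group $c'$ and group $c''$. Thus at most two of the sets $S_c$ are nonempty, and if two are, then one of them has size at most $3$. This gives $\sen(g,y)\le h+3$.

\medskip
{\bf Block sensitivity.} Let $x$ have every word equal to $100$, so that $g(x)=0$. For each group $c$ and each $r\in\mathbb Z_h$, form a block from the first bit of word $r$ and the last two bits of word $r+1$ of that group. Flipping this block turns the two words into $000$ and $111$ and leaves all other words mixed, which gives an input in $T_c$. These $(2t+1)h$ blocks are disjoint.
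\end{proof}

\begin{proof}(of Theorem \ref{thm:const})
Each $g_{t,h}$ has alternating number exactly $2$. By Fact \ref{fact:comp}, the function $f=\for_k\circ g_{t,3}$ satisfies
\begin{equation}\label{eq:or}
\alt(f)=2k,\qquad \sen_0(f)\le6k,\qquad \sen_1(f)\le3t+6,\qquad \bs(f)\ge k(6t+3).
\end{equation}
Take $k=a/2$. Then
\[
\frac{\bs(f)}{a\,(\sen_0(f)+\sen_1(f))}\ge\frac{6t+3}{6t+6a+12},
\]
which tends to $1$ as $t\to\infty$. This proves the first statement. For the second, take $f=g_{1,s-6}$.
\end{proof}

Next we turn to certificate complexity. A DNF is \emph{unambiguous} if no input satisfies two of its terms. We use the following theorem of Pabbaraju.

\begin{Thm}[{\cite[Theorem 1]{Pab26}}]\label{thm:pab}
For every $n\ge2$, there is an unambiguous DNF $\varphi$ on $n^2$ variables whose terms have $O(n)$ literals, such that $\C_0(\varphi)=\Omega(n^2)$.
\end{Thm}
Consequently, there is a constant $\gamma>0$ such that for every $m\ge1$, some unambiguous DNF $\varphi_m$ has at most $m$ literals per term and $\C_0(\varphi_m)\ge\gamma m^2$. (For bounded $m$, a single variable will do.)

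The desensitization of \cite{BHT17} asks three copies of the input to satisfy the same term. We complement one of the copies, and this makes the function convex.

\begin{Lem}\label{lem:convex}
Let $\varphi$ be an unambiguous DNF with at most $m$ literals per term. Then there is a convex function $F$ with
\[
\sen_0(F)\le1,\qquad \sen_1(F)\le3m,\qquad \deg_2(F)\le3m,\qquad \C_0(F)\ge\C_0(\varphi).
\]
\end{Lem}
\begin{proof}
We may assume that every term of $\varphi$ is satisfiable. Then any two distinct terms contain some variable with opposite signs. Writing $\bar z$ for the bit-wise complement of $z$, define
\[
F(x,y,z)=\bigvee_{T}\big(T(x)\wedge T(y)\wedge T(\bar z)\big),
\]
where $T$ ranges over the terms of $\varphi$. Each $T$ contributes a subcube $Q_T$ of codimension at most $3m$. Two distinct subcubes $Q_T$ disagree in each of the three copies, so they are at Hamming distance at least $3$.

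It follows that $\sen_1(F)\le3m$. Since $F$ is the sum of the indicators of the $Q_T$, also $\deg_2(F)\le3m$. A 0-input is adjacent to at most one $Q_T$, and it has at most one neighbor in that subcube. So $\sen_0(F)\le1$.

For convexity, let $(x,y,z)\in Q_T$ lie below $(x',y',z')\in Q_{T'}$, and suppose that $T\ne T'$. If some variable $i$ is positive in $T$ and negated in $T'$, then $x_i=1$ and $x'_i=0$. If some variable $i$ is negated in $T$ and positive in $T'$, then $z_i=1$ and $z'_i=0$. Both are impossible. So $T=T'$, and every input between the two lies in the subcube $Q_T$.

Finally, $F(x,x,\bar x)=\varphi(x)$ for all $x$. Given a certificate for $F$ at $(x,x,\bar x)$, let $S$ be the set of variables of $\varphi$ of which it fixes at least one copy. If $x'$ agrees with $x$ on $S$, then $(x',x',\overline{x'})$ agrees with the certificate, and so $\varphi(x')=\varphi(x)$. Hence $\C(F,(x,x,\bar x))\ge\C(\varphi,x)$.
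\end{proof}

\begin{proof}(of Theorem \ref{thm:tight})
The upper bounds follow from Theorems \ref{thm:bs} and \ref{thm:dt}, Corollary \ref{cor:other}, and the inequality $\C(f)\le\dt(f)$. It remains to give examples for $\bs$ and for $\C$.

We first treat sensitivity, with $2\le a\le s$. If $a<12$, then $\for_s$ has block sensitivity $s=\Omega(as)$. If $a\ge12$, take $f=\for_k\circ g_{t,3}$ with $k=\lfloor a/6\rfloor$ and $t=\lfloor(s-6)/3\rfloor$. By Eq.\eqref{eq:or}, $\alt(f)\le a$, $\sen(f)\le s$ and $\bs(f)=\Omega(as)$.

For certificate complexity we may assume $s\ge3$, as otherwise $as^2$ is bounded. Let $F$ be obtained by applying Lemma \ref{lem:convex} to $\varphi_m$ with $m=\lfloor s/3\rfloor$, and let $k=\lfloor a/2\rfloor$. By Fact \ref{fact:comp}, the function $f=\for_k\circ F$ has
\[
\alt(f)\le2k\le a,\qquad \sen(f)\le\max\{k,3m\}\le s,\qquad \C(f)\ge k\gamma m^2=\Omega(as^2).
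\]

We now treat $\mathbb F_2$-degree, with any $a\ge2$ and $s\ge1$. The function $\fxor_a\circ\for_s$ has alternating number at most $a$, $\mathbb F_2$-degree $s$ and block sensitivity $as$. If $s\le2$, its certificate complexity is also $\Omega(as^2)$. If $s\ge3$, take $f=\fxor_k\circ F$ with $k$ and $F$ as above. By Fact \ref{fact:comp}, $\alt(f)\le a$, $\deg_2(f)\le3m\le s$ and $\C(f)\ge k\gamma m^2=\Omega(as^2)$.
\end{proof}

\end{document}
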